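\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{problem}{Problem}
\newtheorem*{thmA}{Theorem A (Main Theorem)}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A weakly infinite-dimensional Henderson continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Henderson compactum is an infinite-dimensional compact metric space with no closed subset of finite positive dimension. Henderson proved in 1967 that every strongly infinite-dimensional compactum contains one. It has been an open problem whether, conversely, every Henderson compactum is strongly infinite-dimensional.

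We answer this in the negative. We construct a nondegenerate continuum with property $C$, hence weakly infinite-dimensional, in which every countable-dimensional subspace, closed or not, is zero-dimensional. Its transfinite covering dimension is $\omega$, the least possible value. As a consequence we determine all possible sets of dimensions of subspaces of a weakly infinite-dimensional compactum. The construction resembles the scheme of heads, snakes, bricks and gaps that Snoha, Ye and Zhang used to prescribe sequence entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

\subsection{Dimensions of subspaces and main results}

All spaces are separable and metrizable. A \emph{compactum} is a nonempty compact space, and a \emph{continuum} is a connected compactum. We write $\dim$ for the covering dimension, and we count the empty set among the zero-dimensional spaces.

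A \emph{partition} between disjoint closed sets $A,B$ in a space $Z$ is a closed set $L$ such that $Z\setminus L$ is the union of two disjoint open sets, one containing $A$ and the other containing $B$. A family of pairs $(A_j,B_j)$ of disjoint closed sets is \emph{essential} if $\bigcap_jL_j\neq\emptyset$ whenever each $L_j$ is a partition between $A_j$ and $B_j$. By the Eilenberg--Otto theorem, $\dim Z\ge n$ exactly when $Z$ has an essential family with $n$ members. A compactum is \emph{strongly infinite-dimensional} if it has an infinite essential family, and \emph{weakly infinite-dimensional} otherwise.

A space is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces. It has \emph{property $C$} if for every sequence $\mathcal U_0,\mathcal U_1,\dots$ of open covers there are families $\V_0,\V_1,\dots$ which together cover the space, where each $\V_j$ consists of pairwise disjoint open sets and refines $\mathcal U_j$. For compacta we have, by~\cite{AG},
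\[
\text{countable-dimensional}\ \Longrightarrow\ \text{property }C\ \Longrightarrow\ \text{weakly infinite-dimensional}.
\]

For a compactum $K$ put
\[
D(K)=\{\dim Y:\ \emptyset\ne Y\subseteq K\}.
\]
A space of finite dimension $n$ has closed subspaces of dimensions $0,\dots,n$. Hence $D(K)$ is one of the sets
\begin{equation}\label{E:sets}
\{0,\dots,n\},\qquad \{0,\dots,n\}\cup\{\infty\},\qquad \{0,1,2,\dots\}\cup\{\infty\}\qquad(n\ge0).
\end{equation}

For a long time it was not known whether finite dimensions can really be skipped. Henderson~\cite{H1} constructed an infinite-dimensional compactum with no closed subset of finite positive dimension. Such spaces are now called \emph{Henderson compacta}. Walsh~\cite{Wa} removed the word ``closed'', and so obtained $D(K)=\{0,\infty\}$. For further constructions see \cite{RSW,Ru,Le}.

Henderson~\cite{H2} also proved that every strongly infinite-dimensional compactum contains a Henderson compactum. A countable-dimensional compactum contains none, see~\cite{En}. This leaves the converse of Henderson's theorem.

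\begin{problem}
Is every Henderson compactum strongly infinite-dimensional? Equivalently, does every weakly infinite-dimensional compactum of positive dimension contain a one-dimensional compactum?
\end{problem}

To the best of our knowledge the problem has remained open, even for compacta with property $C$. For background see \cite{Yo,P2,En}. A positive answer would characterize strong infinite-dimensionality by the presence of a Henderson compactum. We show that the answer is negative, and that it remains negative when arbitrary subspaces are allowed.

\begin{thmA}
There is a nondegenerate continuum $X$ with property $C$ such that every countable-dimensional subspace of $X$ is zero-dimensional. In particular, $X$ is a weakly infinite-dimensional Henderson compactum and $D(X)=\{0,\infty\}$.
\end{thmA}

Property $C$ will hold in a uniform form.

\begin{thmB}
The continuum $X$ can be chosen with the following property. For every $\eps>0$ there is $N$ such that, for every $\delta>0$, $X$ is covered by families $\V_0,\dots,\V_N$, each consisting of pairwise disjoint open sets, where the members of $\V_0$ have diameter less than $\eps$ and the members of $\V_1,\dots,\V_N$ have diameter less than $\delta$. An essential family in $X$ that contains a pair of sets at distance at least $\eps$ has at most $N$ members.
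\end{thmB}

Borst~\cite{Bo} extended $\dim$ to an ordinal-valued dimension of weakly infinite-dimensional compacta. It is at most $\omega$ exactly when, for each pair of disjoint closed sets, the essential families containing that pair have bounded size. Thus every nondegenerate subcontinuum of $X$ has transfinite dimension $\omega$, which is the least value available to an infinite-dimensional compactum.

It also follows that weak infinite-dimensionality puts no restriction on $D(K)$.

\begin{thmC}
Each of the sets in \eqref{E:sets} equals $D(K)$ for some continuum $K$ with property $C$.
\end{thmC}

\subsection{Earlier examples and the method}\label{SS:origin}

The first weakly infinite-dimensional compactum that is not countable-dimensional was found by R.~Pol~\cite{P1}. It is the union of a totally disconnected set and a countable-dimensional set. E.~Pol~\cite{EP} constructed a compactum with property $C$ that cannot be separated by any countable-dimensional set. Kihara and Pauly~\cite{KP} obtained continuum many compacta with property $C$, none of which is a countable union of copies of subspaces of another. These are the closest earlier results known to us. R.~Pol's argument for property $C$ uses a countable-dimensional set meeting every nondegenerate subcontinuum. Our continuum has no such set (Corollary~\ref{C:last}), so a different mechanism is needed.

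Ours has a parallel in the work of Snoha, Ye and Zhang~\cite{SYZ}, who prescribe the set of values of supremum topological sequence entropy on a continuum, beginning with the set $\{0,\infty\}$. Their basic spaces consist of a \emph{head} and a \emph{snake} converging to it. The snake runs through blocks realizing all finite patterns, which creates combinatorial independence in the head. It is assembled from infinite chains of \emph{bricks}, and the bricks of one chain are copies of mutually incomparable Cook continua~\cite{Co}. Where independence has to be limited, the blocks are separated by \emph{gaps}, each chosen after everything that precedes it.

Here essential families play the role of independence. Cook continua are at most two-dimensional, so they cannot occur inside a Henderson compactum. Instead of its own Cook continuum, each of our bricks gets its own coordinate axis in the Hilbert cube. We borrow the terminology of~\cite{SYZ}, but none of its theorems is used in the proofs.

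A borrowed idea is to let the value of one coordinate encode the partitions that are imposed on the corresponding slice. This is the diagonal argument of Rubin, Schori and Walsh \cite{RSW,Wa}, whose roots go back to Mazurkiewicz and Knaster. The new point is that the work of a single partition can be shared among countably many bricks.

\subsection{Outline of the proof of Main Theorem}

We work in a Hilbert cube. Its rational coordinate hyperplanes are called \emph{walls} and are arranged in a sequence.

\begin{itemize}
\item \textbf{Step 1.} For each $n$ we cover the cube by countably many bricks of \emph{level} $n$, with bounded overlap. For each of the first $n$ walls, such a brick either stays away from the wall or has its head inside it.
\item \textbf{Step 2.} Each brick prescribes its own coordinate. Off the head it does so by a smooth equation, the snake. On the head it imposes an equation encoded by one of the coordinates. A limit of solution sets gives the continuum $X$.
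\item \textbf{Step 3.} Given a countable-dimensional set $Y\subseteq X$, we use one level for each zero-dimensional part of $Y$ to find slices missing $Y$. This gives $\dim Y\le0$.
\item \textbf{Step 4.} We cut $X$ close to the $i$-th wall, at a distance determined by the gaps. There the first $m$ bricks satisfy smooth equations in $m+1$ variables, with a number of exceptions bounded in terms of $i$ alone. By general position the cut is, up to an error tending to $0$ as $m\to\infty$, of bounded dimension. This gives property $C$.
\end{itemize}

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{S:prelim} collects the tools. Steps 1 and 2 are carried out in Section~\ref{S:X}, Step 3 in Section~\ref{S:zero} and Step 4 in Section~\ref{S:thin}. Theorems A, B and C are proved in Section~\ref{S:proof}. Section~\ref{S:questions} lists some questions.

\section{Preliminaries from dimension theory and topology}\label{S:prelim}

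We put $\N=\{1,2,\dots\}$. Our Hilbert cube and its metric are
\[
Q=\prod_{r=0}^\infty[-3,3],\qquad d(x,y)=\max_{r\ge0}2^{-r}|x_r-y_r|.
\]
Its faces are $Q_r^\pm=\{x\in Q:x_r=\pm3\}$. Let $\pi_m(x)=(x_0,\dots,x_m)\in\R^{m+1}$. For the Euclidean norm we have
\begin{equation}\label{E:metric}
d(x,y)\le\max\{\|\pi_m(x)-\pi_m(y)\|,\ 3\cdot2^{-m}\}.
\end{equation}
A function on $\R^{m+1}$ is also regarded as a function on $Q$, by composition with $\pi_m$.

\subsection{Dimension, partitions and disjoint families}

The following facts are classical; see~\cite{En}.

\begin{thm}\label{T:classical}
\leavevmode
\begin{enumerate}
\item[(a)] Dimension does not increase on passing to a subspace. A countable union of closed subspaces of dimension at most $n$ has dimension at most $n$. An $n$-manifold has dimension $n$.
\item[(b)] A space of finite dimension $n$ is a union of $n+1$ zero-dimensional subspaces.
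\item[(c)] A countable product of subsets of $\R$ with empty interior is zero-dimensional. A compactum of positive dimension contains a nondegenerate continuum.
\item[(d)] If $A,B$ are disjoint closed subsets of $Z$ and $Y\subseteq Z$ is zero-dimensional, then some partition between $A$ and $B$ misses $Y$.
\item[(e)] If $P\subseteq\R^k$ is compact, $\dim P\le n$ and $\delta>0$, then $P$ is covered by $n+1$ families, each consisting of pairwise disjoint open subsets of $\R^k$ of diameter less than $\delta$.
\item[(f)] The family $(Q_r^-,Q_r^+)$, $r\ge0$, is essential in $Q$.
\end{enumerate}
\end{thm}

Part (e) is Ostrand's theorem. The usual statement gives relatively open sets. To get sets open in $\R^k$, pass to a finite closed shrinking and enlarge its members slightly.

The next two lemmas are also well known.

\begin{lem}\label{L:continuum}
For each $r\ge1$ let $L_r$ be a partition in $Q$ between $Q_r^-$ and $Q_r^+$. Then $L=\bigcap_{r\ge1}L_r$ contains a continuum meeting both $Q_0^-$ and $Q_0^+$.
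\end{lem}

\begin{proof}
Otherwise, by \cite[Theorem 5.2]{Na}, $L$ is the union of disjoint compact sets $L^-\supseteq L\cap Q_0^-$ and $L^+\supseteq L\cap Q_0^+$. A partition between $Q_0^-\cup L^-$ and $Q_0^+\cup L^+$ misses $L$. This contradicts Theorem~\ref{T:classical}(f).
\end{proof}

\begin{lem}\label{L:inessential}
Let $(A_j,B_j)$, $0\le j\le N$, be pairs of disjoint closed sets in a compactum $K$. Let $\V_0,\dots,\V_N$ be families of pairwise disjoint open sets which together cover $K$. If, for each $j$, no member of $\V_j$ meets both $A_j$ and $B_j$, then the family of pairs is not essential.
\end{lem}

\begin{proof}
Choose closed sets $F_j\subseteq\bigcup\V_j$ covering $K$. Let $F_j'$ be the part of $F_j$ covered by those members of $\V_j$ that meet $A_j$. It is open and closed in $F_j$. So $A_j\cup F_j'$ and $B_j\cup(F_j\setminus F_j')$ are disjoint closed sets. A partition $L_j$ between them misses $F_j$, and therefore $\bigcap_jL_j=\emptyset$.
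\end{proof}

\subsection{Functions on the Hilbert cube}

\begin{lem}\label{L:avoid}
Let $Y\subseteq Q$ be zero-dimensional and let $u\colon Q\to\R$ be continuous. Then there is a continuous $f\colon Q\to[-1,1]$ with $f(y)\ne u(y)$ for all $y\in Y$.
\end{lem}

\begin{proof}
By Theorem~\ref{T:classical}(d) there are disjoint open sets $U^-\supseteq\{u\le-\frac12\}$ and $U^+\supseteq\{u\ge\frac12\}$ such that $L=Q\setminus(U^-\cup U^+)$ misses $Y$. Put $v=0$ on $L$ and $v(x)=\pm\min\{\frac12,d(x,L)\}$ on $U^\pm$, where $d(x,\emptyset)=\infty$. Then $v$ is continuous and vanishes exactly on $L$. Let
\[
f=\max\{-1,\min\{1,u-v\}\}.
\]
Suppose that $f(x)=u(x)$. Then $|u(x)|\le1$. Moreover $|v(x)|\le\frac12$, and $v(x)$ has the sign of $u(x)$ if $|u(x)|\ge\frac12$. Hence $|u(x)-v(x)|\le1$, and so $f(x)=u(x)-v(x)$. Thus $v(x)=0$, that is, $x\in L$. In particular $x\notin Y$.
\end{proof}

\begin{lem}\label{L:approx}
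Let $\emptyset\ne E\subseteq Q$ and let $\varphi\colon E\to[-1,1]$ be continuous. There are polynomials $g_k$ in $x_0,\dots,x_k$, $k\ge0$, with $|g_k|\le1$ on $Q$ and with the following property. For every $y\in E$ and $\eta>0$ there are $m\in\N$ and a neighbourhood $U$ of $y$ in $Q$ such that
\[
|g_k(x)-\varphi(y)|<\eta\qquad\text{for all }k\ge m\text{ and }x\in U.
\]
\end{lem}

\begin{proof}
For $j\in\N$ take a finite set $Z_j\subseteq Q$ and a partition of unity $(\lambda_z)_{z\in Z_j}$ on $Q$ such that $\lambda_z(x)>0$ implies $d(x,z)<1/j$. For $z\in Z_j$ choose $p(z)\in E$ with $d(z,p(z))<d(z,E)+1/j$. Put
\[
h_j=\sum_{z\in Z_j}\varphi(p(z))\,\lambda_z.
\]
If $y\in E$ and $\lambda_z(x)>0$, then
\[
d(p(z),y)<2d(z,y)+1/j<2d(x,y)+3/j.
\]
Since $\varphi$ is continuous at $y$, the sequence $(h_j)$ has the required convergence property.

By the Stone--Weierstrass theorem there are polynomials $P_j$ in finitely many coordinates with $|P_j|\le1$ and $|P_j-h_j|<1/j$ on $Q$. Choose $0<k_1<k_2<\cdots$ such that $P_j$ involves only $x_0,\dots,x_{k_j}$. Put $g_k=0$ for $k<k_1$, and $g_k=P_j$ for $k_j\le k<k_{j+1}$.
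\end{proof}

\section{Construction of the continuum $X$}\label{S:X}

The objects are chosen in the following order: walls, bricks, gaps, patterns, snakes, constants. Each choice depends only on the earlier ones.

\subsection{Walls and bricks}

List the functions $x\mapsto x_a-q$, where $a\ge0$ and $q\in(-3,3)$ is rational, as $\ell_1,\ell_2,\dots$. We allow repetitions, and so we can arrange that $\ell_i$ involves one of the coordinates $x_0,\dots,x_i$. The set $\{\ell_i=0\}$ is the $i$-th \emph{wall}.

A \emph{brick} is a triple $(n,T,j)$ with $n\in\N$, $T\subseteq\{1,\dots,n\}$ and $j\in\Z$. The number $n$ is its \emph{level}. List all bricks without repetition as
\[
(n_r,T_r,j_r),\quad r\in\N,\qquad\text{with }n_r\le r.
\]
To do so, fix any enumeration and take at step $r$ the first unused brick of level at most $r$. There always is one, since infinitely many bricks have level $1$, and every brick is eventually taken. We refer to a brick by its number $r$. It will govern the coordinate $x_r$. No brick governs $x_0$.

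Fix a $C^\infty$ function $\chi\colon\R\to[0,1]$ equal to $1$ on $[1,2]$ and to $0$ outside $(\frac12,4)$. Put
\begin{equation}\label{E:brick}
\rho_r=\sum_{i\in T_r}\ell_i^2,\qquad
\chi_r=\chi\Bigl(2^{j_r}\prod_{i\le n_r,\ i\notin T_r}\ell_i^2\Bigr).
\end{equation}
An empty sum is $0$ and an empty product is $1$. Both $\rho_r$ and $\chi_r$ are $C^\infty$ functions of $(x_0,\dots,x_r)\in\R^{r+1}$. The set $\{\rho_r=0\}$ is the \emph{head} of the brick $r$. The brick is \emph{active} at $x$ if $\chi_r(x)\ne0$. For fixed $n$ and $T$, the regions where the bricks $(n,T,j)$ are active form a chain which accumulates, as $j\to\infty$, on the walls numbered by $\{1,\dots,n\}\setminus T$.

\begin{lem}\label{L:bricks}
\leavevmode
\begin{enumerate}
\item[(a)] For every $x\in Q$ and $n\in\N$ there is a brick $r$ of level $n$ with $\rho_r(x)=0$ and $\chi_r(x)=1$.
\item[(b)] For every $x\in Q$ and $i\in\N$, fewer than $3\cdot2^i$ bricks of level less than $i$ are active at $x$.
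\item[(c)] If $i\le n_r$ and $i\notin T_r$, then $\chi_r$ vanishes on $\{x\in Q:|\ell_i(x)|\le\gamma\}$ for some $\gamma>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $T=\{i\le n:\ell_i(x)=0\}$. The product $p$ of the numbers $\ell_i(x)^2$ with $i\le n$, $i\notin T$, is positive. Choose $j\in\Z$ with $2^jp\in[1,2]$. The brick $(n,T,j)$ is as required.

(b) For every $p\ge0$ at most three integers $j$ satisfy $2^jp\in(\frac12,4)$. So at most $3\cdot2^n$ bricks of level $n$ are active at $x$. Now sum over $n<i$.

(c) On $Q$ the product in \eqref{E:brick} is at most $36^{n_r}\ell_i^2$, and $\chi=0$ on $[0,\frac12]$.
\end{proof}

\subsection{Gaps}

By Lemma~\ref{L:bricks}(c) we can choose numbers $\gamma_1>\gamma_2>\cdots>0$, tending to $0$, such that for every $m\in\N$ and $x\in Q$
\begin{equation}\label{E:gap}
r\le m,\quad i\le n_r,\quad i\notin T_r,\quad |\ell_i(x)|\le\gamma_m
\qquad\Longrightarrow\qquad\chi_r(x)=0.
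\end{equation}
Indeed, for each $m$ only finitely many pairs $(r,i)$ are involved. For $k\in\N$ fix a $C^\infty$ function $\tau_k\colon\R\to[0,1]$ with
\[
\tau_k(t)=1\ \text{ for }t\le\gamma_{k+1}^2,\qquad
\tau_k(t)=0\ \text{ for }t\ge\gamma_k^2.
\]
Note that $\tau_k\ge\tau_{k+1}$, because $\tau_k=1$ wherever $\tau_{k+1}>0$.

\subsection{Patterns}

A \emph{pattern} is a sequence $(f_r)_{r\in\N}$ of continuous functions $Q\to[-1,1]$. With the product of the uniform topologies, the patterns form a Polish space $\mathcal P$.

Let $\mathcal J$ be the family of nonempty open intervals with rational endpoints contained in $[-3,3]$. For $J\in\mathcal J$ the set $J^*$ of irrational numbers in $J$ is homeomorphic to the Baire space. Every nonempty Polish space is a continuous image of the Baire space \cite[Theorem 7.9]{Ke}. So we can fix continuous surjections
\[
J^*\to\mathcal P,\qquad t\mapsto(f^{J,t}_r)_{r\in\N}.
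\]

Assign to each level $n$ a \emph{task} $(a,J)$, where $a\ge0$ and $J\in\mathcal J$, in such a way that each task is assigned to infinitely many levels. If the level of the brick $r$ has the task $(a,J)$, put
\begin{equation}\label{E:phi}
E_r=\{x\in Q:x_a\in J^*\},\qquad
\varphi_r(x)=f^{J,x_a}_r(x)\quad\text{for }x\in E_r.
\end{equation}
The function $\varphi_r\colon E_r\to[-1,1]$ is continuous, since evaluation is jointly continuous. Let $g_{r,0},g_{r,1},\dots$ be the polynomials given by Lemma~\ref{L:approx} for $\varphi_r$.

\subsection{Snakes}

The snake of the brick $r$ passes through $g_{r,0},g_{r,1},\dots$ as it approaches the head, at a pace set by the gaps. We only need its truncations
\[
G_{r,s}=g_{r,0}+\sum_{k=1}^{s}\tau_k(\rho_r)\,(g_{r,k}-g_{r,k-1}),\qquad s\in\N.
\]

\begin{lem}\label{L:snake}
Let $r,m,s\in\N$ with $m\le s$, and let $x\in Q$.
\begin{enumerate}
\item[(a)] $G_{r,s}$ is continuous and $|G_{r,s}|\le1$ on $Q$. If $r\le s$, then $G_{r,s}$ is a $C^\infty$ function of $(x_0,\dots,x_s)\in\R^{s+1}$.
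\item[(b)] If $\rho_r(x)\ge\gamma_{m+1}^2$, then $G_{r,s}(x)=G_{r,m}(x)$.
\item[(c)] If $\rho_r(x)\le\gamma_{m+1}^2$, then $G_{r,s}(x)$ is a convex combination of the numbers $g_{r,k}(x)$, $m\le k\le s$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t_0=1$ and $t_k=\tau_k(\rho_r(x))$ for $k\ge1$. Then $t_0\ge t_1\ge\dots\ge0$ and
\[
G_{r,s}(x)=\sum_{k=0}^{s-1}(t_k-t_{k+1})\,g_{r,k}(x)+t_s\,g_{r,s}(x).
\]
This is a convex combination, which gives the bound in (a). The rest of (a) is clear from the definition. In (b) we have $t_k=0$ for $k>m$. In (c) we have $t_k=1$ for $k\le m$.
\end{proof}

\subsection{Constants in general position}

For $1\le r\le m$ define the $C^\infty$ function
\[
F_{m,r}\colon\R^{m+1}\to\R,\qquad F_{m,r}=x_r-\chi_r\,G_{r,m}.
\]

\begin{lem}\label{L:sard}
There is a sequence $(c_r)_{r\in\N}$ in $[0,1]$ such that, for every $m\in\N$ and every $R\subseteq\{1,\dots,m\}$, the closed set
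\[
M_{m,R}=\{z\in\R^{m+1}:F_{m,r}(z)=c_r\text{ for all }r\in R\}
\]
has dimension at most $m+1-|R|$.
\end{lem}

\begin{proof}
The case $R=\emptyset$ is trivial. For $R\neq\emptyset$, Sard's theorem~\cite{Mi} says that the critical values of the $C^\infty$ map $(F_{m,r})_{r\in R}\colon\R^{m+1}\to\R^R$ form a Lebesgue null set. There are countably many pairs $(m,R)$. Hence for almost every $c\in[0,1]^\N$, with respect to the product measure, $(c_r)_{r\in R}$ is a regular value for all of them. For such $c$, each $M_{m,R}$ is empty or a manifold of dimension $m+1-|R|$.
\end{proof}

\subsection{The continuum $X$ and its equations}

Fix $(c_r)$ as in Lemma~\ref{L:sard}. For $r,s\in\N$ put
\[
L_{r,s}=\{x\in Q:x_r=c_r+\chi_r(x)\,G_{r,s}(x)\}.
\]
The right side of this equation is continuous and has absolute value at most $2$. So $L_{r,s}$ is a partition between $Q_r^-$ and $Q_r^+$. By Lemma~\ref{L:continuum} there is a continuum
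\[
K_s\subseteq\bigcap_{r\in\N}L_{r,s}
\]
meeting both $Q_0^-$ and $Q_0^+$. The subcontinua of $Q$ form a compact space in the Hausdorff metric~\cite{Na}. Let $X$ be the limit of a convergent subsequence of $(K_s)$. It is a continuum meeting $Q_0^-$ and $Q_0^+$, so it is nondegenerate.

\begin{quotation}
\textbf{Standing notation.} From now on $X$ is this continuum, with the metric $d$.
\end{quotation}

\begin{lem}\label{L:equations}
Let $x\in X$ and $r,m\in\N$.
\begin{enumerate}
\item[(a)] If $\chi_r(x)=0$, then $x_r=c_r$.
\item[(b)] If $\rho_r(x)>\gamma_{m+1}^2$, then $x_r=c_r+\chi_r(x)\,G_{r,m}(x)$.
\item[(c)] If $\rho_r(x)=0$, $\chi_r(x)=1$ and $x\in E_r$, then $x_r=c_r+\varphi_r(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s\to\infty$ along the chosen subsequence, and take $x^s\in K_s$ with $x^s\to x$. Then
\begin{equation}\label{E:limit}
x^s_r=c_r+\chi_r(x^s)\,G_{r,s}(x^s).
\end{equation}

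(a) Here $\chi_r(x^s)\to0$, while $|G_{r,s}|\le1$.

(b) For large $s$ we have $s\ge m$ and $\rho_r(x^s)>\gamma_{m+1}^2$. By Lemma~\ref{L:snake}(b) we may then replace $G_{r,s}$ in \eqref{E:limit} by the continuous function $G_{r,m}$, and pass to the limit.

(c) Let $\eta>0$. By Lemma~\ref{L:approx} there are $p\in\N$ and a neighbourhood $U$ of $x$ such that $|g_{r,k}-\varphi_r(x)|<\eta$ on $U$ for all $k\ge p$. For large $s$ we have $s\ge p$, $x^s\in U$ and $\rho_r(x^s)\le\gamma_{p+1}^2$. Lemma~\ref{L:snake}(c) then gives $|G_{r,s}(x^s)-\varphi_r(x)|<\eta$. Thus $G_{r,s}(x^s)\to\varphi_r(x)$. Since $\chi_r(x^s)\to1$, the claim follows from \eqref{E:limit}.
\end{proof}

\section{Countable-dimensional subspaces of $X$}\label{S:zero}

In this section we use the equations that hold on the heads.

\begin{lem}\label{L:slice}
Let $Y\subseteq X$ be countable-dimensional, let $a\ge0$ and let $J\in\mathcal J$. Then there is $t\in J$ such that $y_a\ne t$ for all $y\in Y$.
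\end{lem}

\begin{proof}
Let $\Lambda$ be the set of levels with the task $(a,J)$. It is infinite, so we can write $Y=\bigcup_{n\in\Lambda}Y_n$ with each $Y_n$ zero-dimensional.

For each brick $r$ with $n_r\in\Lambda$, apply Lemma~\ref{L:avoid} to $Y_{n_r}$ and $u(x)=x_r-c_r$. We get a continuous $f_r\colon Q\to[-1,1]$ such that
\begin{equation}\label{E:miss}
y_r\ne c_r+f_r(y)\qquad\text{for all }y\in Y_{n_r}.
\end{equation}
For the other bricks put $f_r=0$. Then $(f_r)_{r\in\N}$ is a pattern. Choose $t\in J^*$ with $f_r^{J,t}=f_r$ for all $r$.

Suppose that $y\in Y$ and $y_a=t$. Choose $n\in\Lambda$ with $y\in Y_n$. By Lemma~\ref{L:bricks}(a) there is a brick $r$ of level $n$ with $\rho_r(y)=0$ and $\chi_r(y)=1$. By \eqref{E:phi} we have $y\in E_r$ and $\varphi_r(y)=f_r^{J,t}(y)=f_r(y)$. Lemma~\ref{L:equations}(c) now gives $y_r=c_r+f_r(y)$, contrary to \eqref{E:miss}.
\end{proof}

\begin{prop}\label{P:zero}
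Every countable-dimensional subspace of $X$ is zero-dimensional, and $D(X)=\{0,\infty\}$.
\end{prop}

\begin{proof}
Let $Y\subseteq X$ be countable-dimensional. By Lemma~\ref{L:slice}, the projection of $Y$ to each coordinate axis has empty interior. Since $Y$ lies in the product of these projections, it is zero-dimensional by Theorem~\ref{T:classical}(a),(c).

By Theorem~\ref{T:classical}(b) this applies to all finite-dimensional subspaces of $X$. The nondegenerate continuum $X$ is not zero-dimensional, so $\dim X=\infty$.
\end{proof}

\section{Slices of $X$ near a wall}\label{S:thin}

Now we use the equations that hold off the heads. For $i,m\in\N$ consider the compact set
\[
S_{i,m}=\{x\in X:\ell_i(x)=\gamma_m\}.
\]
The important feature of the next estimate is that it does not depend on $m$.

\begin{prop}\label{P:thin}
For all $i,m\in\N$ we have $\dim\pi_m(S_{i,m})\le3\cdot2^i$.
\end{prop}

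\begin{proof}
Let $x\in S_{i,m}$. Let $R$ be obtained from $\{1,\dots,m\}$ by removing the bricks of level less than $i$ that are active at $x$. By Lemma~\ref{L:bricks}(b),
\begin{equation}\label{E:count}
m+1-|R|\le3\cdot2^i.
\end{equation}
We claim that $F_{m,r}(\pi_m(x))=c_r$ for every $r\in R$.

\smallskip
\emph{Case 1: $\chi_r(x)=0$.} Then $F_{m,r}(\pi_m(x))=x_r$, and $x_r=c_r$ by Lemma~\ref{L:equations}(a).

\smallskip
\emph{Case 2: $\chi_r(x)\ne0$.} Since $r\in R$, we have $r\le m$ and $n_r\ge i$. As $\ell_i(x)=\gamma_m$, the gap condition \eqref{E:gap} forces $i\in T_r$. Therefore
\[
\rho_r(x)\ge\ell_i(x)^2=\gamma_m^2>\gamma_{m+1}^2,
\]
and the claim is Lemma~\ref{L:equations}(b).

\smallskip
Thus $\pi_m(S_{i,m})$ lies in the union of the finitely many closed sets $M_{m,R}$ with $R$ satisfying \eqref{E:count}. Each of them has dimension at most $3\cdot2^i$ by Lemma~\ref{L:sard}. It remains to apply Theorem~\ref{T:classical}(a).
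\end{proof}

\begin{cor}\label{C:thin}
If $3\cdot2^{-m}<\delta$, then $S_{i,m}$ is covered by $3\cdot2^i+1$ families, each consisting of pairwise disjoint open subsets of $X$ of diameter less than $\delta$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:classical}(e) to $\pi_m(S_{i,m})$ and take the preimages in $X$ of the sets obtained. Their diameters are less than $\delta$ by \eqref{E:metric}.
\end{proof}

\section{Proof of Main Theorem. Consequences}\label{S:proof}

\subsection{Proofs of Theorem B and Main Theorem}

\begin{thm}[Theorem B]\label{T:B}
For every $\eps>0$ there is $N\in\N$ with the following properties.
\begin{enumerate}
\item[(a)] For every $\delta>0$, $X$ is covered by families $\V_0,\dots,\V_N$ of pairwise disjoint open sets, where the members of $\V_0$ have diameter less than $\eps$ and those of $\V_1,\dots,\V_N$ have diameter less than $\delta$.
\item[(b)] An essential family in $X$ that contains a pair of sets at distance at least $\eps$ has at most $N$ members.
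\end{enumerate}
\end{thm}

\begin{proof}
Choose $k$ with $3\cdot2^{-k}<\eps$. Choose rational numbers $-3<q_1<\dots<q_p<3$ which divide $[-3,3]$ into intervals of length less than $\eps/2$. Let $I\subseteq\N$ be a finite set such that
\[
\{\ell_i:i\in I\}=\{x_a-q_j:\ 0\le a\le k,\ 1\le j\le p\}.
\]
Put
\[
N=\sum_{i\in I}(3\cdot2^i+1).
\]

(a) Given $\delta$, choose $m$ with $3\cdot2^{-m}<\delta$ and $\gamma_m<\eps/2$. Remove from $Q$ the hyperplanes $\{\ell_i=\gamma_m\}$, $i\in I$. What remains is a disjoint union of finitely many boxes open in $Q$. In each of the coordinates $0,\dots,k$ their sides are shorter than $\eps/2+\gamma_m<\eps$. By the choice of $k$, their diameters are less than $\eps$. Let $\V_0$ consist of their intersections with $X$.

The part of $X$ not covered by $\V_0$ is $\bigcup_{i\in I}S_{i,m}$. By Corollary~\ref{C:thin} it is covered by $N$ families of pairwise disjoint open sets of diameter less than $\delta$.

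(b) Let $(A_j,B_j)$, $0\le j\le N$, be pairs of disjoint closed subsets of $X$, with $A_0$ and $B_0$ at distance at least $\eps$. Choose $\delta>0$ smaller than the distance between $A_j$ and $B_j$ for every $j$. By (a) and Lemma~\ref{L:inessential}, these $N+1$ pairs do not form an essential family. Since subfamilies of an essential family are essential, (b) follows.
\end{proof}

\begin{thm}[Main Theorem]\label{T:A}
The nondegenerate continuum $X$ has property $C$, and each of its countable-dimensional subspaces is zero-dimensional. It is a weakly infinite-dimensional Henderson compactum with $D(X)=\{0,\infty\}$.
\end{thm}

\begin{proof}
Let $\mathcal U_0,\mathcal U_1,\dots$ be open covers of $X$. Let $\eps$ be a Lebesgue number of $\mathcal U_0$, and take $N$ from Theorem~\ref{T:B}. Let $\delta$ be a common Lebesgue number of $\mathcal U_1,\dots,\mathcal U_N$. The families $\V_0,\dots,\V_N$ of Theorem~\ref{T:B}(a), followed by empty families, witness property $C$.

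By Theorem~\ref{T:B}(b), $X$ has no infinite essential family. The remaining assertions are contained in Proposition~\ref{P:zero}.
\end{proof}

\subsection{Possible sets of dimensions}

\begin{thm}[Theorem C]
Each of the sets in \eqref{E:sets} equals $D(K)$ for some continuum $K$ with property $C$.
\end{thm}

\begin{proof}
For $\{0,\dots,n\}$ take $[0,1]^n$. For $\{0,1,2,\dots\}\cup\{\infty\}$ take a one-point union of cubes of all finite dimensions, with diameters tending to $0$. These continua are countable-dimensional, so they have property $C$.

For $\{0,\dots,n\}\cup\{\infty\}$ let $K$ be a one-point union of $X$ and $[0,1]^n$. It has property $C$, because a union of two closed subspaces with property $C$ has property $C$, see~\cite{AG}. Clearly $D(K)\supseteq\{0,\dots,n\}\cup\{\infty\}$. If $Y\subseteq K$ is finite-dimensional, then $\dim(Y\cap X)\le0$ by Proposition~\ref{P:zero}. The sets $Y\cap X$ and $Y\cap[0,1]^n$ are closed in $Y$, so $\dim Y\le n$ by Theorem~\ref{T:classical}(a).
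\end{proof}

\subsection{Subcontinua of $X$}

The properties in Theorems~\ref{T:B} and~\ref{T:A} pass to every nondegenerate subcontinuum of $X$. Part (a) below was announced in Subsection~\ref{SS:origin}.

\begin{cor}\label{C:last}
\leavevmode
\begin{enumerate}
\item[(a)] Every countable-dimensional subset of $X$ is disjoint from some infinite-dimensional subcontinuum of $X$.
\item[(b)] The continuum in Theorems A and B can be chosen hereditarily indecomposable.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\dim X\ge2$, there is an essential family $(A,B)$, $(A',B')$ in $X$. By Theorem~\ref{T:classical}(d), applied to $(A',B')$, no partition between $A$ and $B$ is zero-dimensional. Hence every such partition contains a nondegenerate continuum, which is infinite-dimensional by Proposition~\ref{P:zero}.

(a) A countable-dimensional subset of $X$ is zero-dimensional, so it misses some partition between $A$ and $B$.

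(b) Bing~\cite{Bi} proved that between any two disjoint closed subsets of a continuum there is a partition all of whose subcontinua are hereditarily indecomposable. Take a nondegenerate continuum in such a partition between $A$ and $B$.
\end{proof}

\section{Questions}\label{S:questions}

\subsection{Longer gaps in transfinite dimension}

The nonempty closed subsets of $X$ have transfinite dimension $0$ or $\omega$ in the sense of Borst. The proof of Proposition~\ref{P:thin} depends on a finite bound for the number of active bricks, so it gives nothing for larger ordinals.

\begin{ques}
Is there, for every countable ordinal $\alpha$, a nondegenerate weakly infinite-dimensional continuum all of whose nondegenerate subcontinua have transfinite dimension at least $\alpha$?
\end{ques}

\subsection{Rigidity}

A Henderson continuum cannot be a Cook continuum, but a weaker form of rigidity may be possible.

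\begin{ques}
Can the continuum in Main Theorem be chosen so that no two different nondegenerate subcontinua of it are homeomorphic?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AG} D. F. Addis and J. H. Gresham, \emph{A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem}, Fund. Math. 101 (1978), 195--205.

\bibitem{Bi} R. H. Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. 71 (1951), 267--273.

\bibitem{Bo} P. Borst, \emph{Classification of weakly infinite-dimensional spaces. Part I: A transfinite extension of the covering dimension}, Fund. Math. 130 (1988), 1--25.

\bibitem{Co} H. Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. 60 (1967), 241--249.

\bibitem{En} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

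\bibitem{H1} D. W. Henderson, \emph{An infinite-dimensional compactum with no positive-dimensional compact subsets---a simpler construction}, Amer. J. Math. 89 (1967), 105--121.

\bibitem{H2} D. W. Henderson, \emph{Each strongly infinite-dimensional compactum contains a hereditarily infinite-dimensional compact subset}, Amer. J. Math. 89 (1967), 122--123.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{KP} T. Kihara and A. Pauly, \emph{Point degree spectra of represented spaces}, arXiv:1405.6866.

\bibitem{Le} M. Levin, \emph{A short construction of hereditarily infinite dimensional compacta}, Topology Appl. 65 (1995), 97--99.

\bibitem{Mi} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, Charlottesville, 1965.

\bibitem{Na} S. B. Nadler, Jr., \emph{Continuum Theory. An Introduction}, Marcel Dekker, New York, 1992.

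\bibitem{EP} E. Pol, \emph{On infinite-dimensional Cantor manifolds}, Topology Appl. 71 (1996), 265--276.

\bibitem{P1} R. Pol, \emph{A weakly infinite-dimensional compactum which is not countable-dimensional}, Proc. Amer. Math. Soc. 82 (1981), 634--636.

\bibitem{P2} R. Pol, \emph{Questions in dimension theory}, in: Open Problems in Topology, North-Holland, Amsterdam, 1990, 279--291.

\bibitem{Ru} L. R. Rubin, \emph{Hereditarily strongly infinite dimensional spaces}, Michigan Math. J. 27 (1980), 65--73.

\bibitem{RSW} L. R. Rubin, R. M. Schori and J. J. Walsh, \emph{New dimension-theory techniques for constructing infinite-dimensional examples}, General Topology Appl. 10 (1979), 93--102.

\bibitem{SYZ} L'. Snoha, X. Ye and R. Zhang, \emph{Topology and topological sequence entropy}, arXiv:1810.00497.

\bibitem{Wa} J. J. Walsh, \emph{Infinite dimensional compacta containing no $n$-dimensional $(n\ge1)$ subsets}, Topology 18 (1979), 91--95.

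\bibitem{Yo} J. M. Yohe, \emph{Structure of hereditarily infinite dimensional spaces}, Proc. Amer. Math. Soc. 20 (1969), 179--184.

\end{thebibliography}

\end{document}
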